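# A short proof of well-posedness for locally monotone SPDEs with Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Brzeźniak, Liu and Zhu on locally monotone stochastic evolution equations with jumps. Outside a ball of the pivot space we replace the equation by a purely dissipative one, and we approximate it by an explicit Euler scheme with stopping-time steps. Existence then needs no finite-dimensional existence theorem and no moment beyond the second. The higher moments are estimated once, for the solution itself. We also find the exact admissible size of the noise. The originally stated range is too large when $0<\beta<1$, and we prove each assertion in the whole range in which it is true.

## 1. The theorem

### Setting

Let $V\subset H\subset V^*$ be a Gelfand triple, with $H$ a separable Hilbert space and $V$ a reflexive Banach space. Then $V$ and $V^*$ are separable. The three norms are $\|\cdot\|$, $|\cdot|$ and $\|\cdot\|_*$, normalised so that $|v|\le\|v\|$. Both the duality and the inner product are written $\langle\cdot,\cdot\rangle$.

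The filtration $(\mathcal F_t)$ satisfies the usual conditions. Let $W$ be a cylindrical $(\mathcal F_t)$-Wiener process on a separable Hilbert space $U$. Let $N$ be the counting measure of a stationary $(\mathcal F_t)$-Poisson point process on $(Z,\mathcal Z)$ with $\sigma$-finite intensity $\nu$, and let $\tilde N$ be the compensated measure. Fix $D\in\mathcal Z$ with $\nu(D)<\infty$. For a pair $b=(b_1,b_2)$ write
$$
\|b\|_2^2=\|b_1\|_{\rm HS}^2+\int_{D^c}|b_2(z)|^2\,\nu(dz),\qquad
\int b\,dM=\int b_1\,dW+\iint_{D^c}b_2\,d\tilde N .
$$

The coefficients are $A(t,\omega,v)\in V^*$, Hilbert–Schmidt operators $B(t,\omega,v):U\to H$, and $f(t,\omega,v,z),\,g(t,\omega,v,z)\in H$, where $v\in V$. They are jointly measurable, with the progressive $\sigma$-field in $(t,\omega)$ for $A,B$ and the predictable one for $f,g$. We suppress $(t,\omega)$ and put $\sigma=(B,f)$.

A *solution* is an adapted càdlàg $H$-valued process $X$, with paths a.s. in $L^\alpha(0,T;V)$, such that
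$$
X_t=x+\int_0^tA(\bar X_s)\,ds+\int_0^t\sigma(\bar X_s)\,dM_s+\int_0^t\!\!\int_D g(\bar X_s,z)\,N(ds,dz),\qquad t\le T. \tag{1}
$$
Here $\bar X_s=X_{s-}1_{\{X_{s-}\in V\}}$. This is a predictable $V$-valued process, because closed balls of $V$ are closed in $H$. Any other predictable $V$-valued $dt\otimes\mathbb P$-version of $X$ gives the same integrals. We always replace measurable adapted integrands of $dt$ and $dW$ by predictable versions.

The hypotheses of [BLZ] are as follows. Let $\alpha>1$, $\beta,\gamma\ge0$ and $\theta,C>0$, and put $\alpha'=\alpha/(\alpha-1)$ and $p=\beta+2$. Let $F\ge0$ be an adapted process in $L^{p/2}([0,T]\times\Omega)$. For all $v,v_1,v_2\in V$:

- **(H1)** $s\mapsto\langle A(v_1+sv_2),v\rangle$ is continuous.
- **(H2)** $2\langle A(v_1)-A(v_2),v_1-v_2\rangle+\|\sigma(v_1)-\sigma(v_2)\|_2^2\le(C+\rho(v_2))|v_1-v_2|^2$, where $0\le\rho(v)\le C(1+\|v\|^\alpha)(1+|v|^\beta)$.
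- **(H3)** $2\langle A(v),v\rangle+\|B(v)\|_{\rm HS}^2+\theta\|v\|^\alpha\le F+C|v|^2$.
- **(H4)** $\|A(v)\|_*^{\alpha'}\le(F+C\|v\|^\alpha)(1+|v|^\beta)$.
- **(H5)** $\|\sigma(v)\|_2^2\le F+C|v|^2+\gamma\|v\|^\alpha$.
- **(H6)** $\int_{D^c}|f(v,z)|^p\,\nu(dz)\le F^{p/2}+C|v|^p$.

**Theorem.** *Assume (H1)–(H6).*

**(a)** *If $\beta=0$ or $\gamma<\theta$, then (1) has a unique solution for every $\mathcal F_0$-measurable $x:\Omega\to H$.*

**(b)** *Suppose that $\beta=0$ or $\gamma<\theta/(\beta+1)$. If $g=0$ and $x\in L^p(\Omega;H)$, then, with $c$ independent of $x$ and $F$,*
$$
\mathbb E\sup_{t\le T}|X_t|^p+\mathbb E\int_0^T|X_t|^\beta\|X_t\|^\alpha dt\le c\Big(\mathbb E|x|^p+\mathbb E\int_0^TF_t^{p/2}dt\Big). \tag{2}
$$

**(c)** *For every $\beta>0$ both thresholds are sharp, even for deterministic $x$ and $g=0$. If $\gamma\ge\theta$, there may be no solution. If $\gamma\ge\theta/(\beta+1)$, the second term of (2) may be infinite.*

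### Relation to the original statement

Theorem 1.2 of [BLZ] assumes $\gamma<\theta/(2\beta)$ and $x\in L^p(\Omega;H)$. It asserts (i) existence and uniqueness and, for $g=0$, (ii) estimate (2) with $\sup_t\mathbb E$ in place of $\mathbb E\sup_t$, and (iii) estimate (2) for sufficiently small $\gamma$. The theorem above gives the following.

| | $\beta=0$ or $\beta\ge1$ | $\frac12\le\beta<1$ | $0<\beta<\frac12$ |
|---|---|---|---|
| (i) | holds as stated | holds as stated | holds exactly for $\gamma<\theta$ |
| (ii) | holds as stated | holds exactly for $\gamma<\frac{\theta}{\beta+1}$ | holds exactly for $\gamma<\frac{\theta}{\beta+1}$ |
| (iii) | holds as stated | holds as stated | holds as stated |

So the only cases we do not prove are false. The discrepancy comes from the proof of [BLZ, Lemma 3.2], where the term $\gamma\|v\|^\alpha$ is dropped in the estimate of the jump remainder.

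We use (H3) only through the following condition, with $\lambda=2$ for (a) and $\lambda=p$ for (b): for some $\kappa\in(0,1]$ and $K\ge1$,
$$
2\langle A(v),v\rangle+(\lambda-1)\|\sigma(v)\|_2^2+\kappa\|v\|^\alpha\le K(F+|v|^2). \tag{$C_\lambda$}
$$
It follows from (H3) and (H5) if $(\lambda-1)\gamma<\theta$. If $\beta=0$, then $p=2$ and it follows from (H3) and (H6).

One could instead repair the original statement by writing $\|\sigma\|_2^2$ for $\|B\|_{\rm HS}^2$ in (H3). Then $(\lambda-2)\gamma<\theta$ suffices for $(C_\lambda)$, so our proof covers that version in the whole range $\gamma<\theta/(2\beta)$.

### Earlier proofs and what is new

The monotone theory is due to Pardoux [P], Krylov and Rozovskii [KR] and, with jumps, Gyöngy [G]. Liu and Röckner [LR] treated locally monotone coefficients with Wiener noise, and [BLZ] added Lévy noise; see also [N]. For Wiener noise, Neelima and Šiška [NS] introduced $(C_p)$. Gnann, Hoogendijk and Veraar [GHV] weakened it and obtained the $p$-th moment of the supremum.

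The proofs in [LR, BLZ, NS, GHV] share one plan. They solve nonlinear Galerkin equations by quoting a finite-dimensional existence theorem, which is [GK1] in the jump case. They then prove uniform moment bounds of order at least $\beta+2$, which (H4) requires for weak compactness of the drifts. Finally they identify the weak limits. It is remarked in [GHV] that localisation can often avoid this moment requirement. Other approaches need a compact embedding $V\subset H$ [RSZ, KM] or local Lipschitz conditions [BGV], and so do not cover the present hypotheses.

Our proof removes the first two stages of this plan.

1. **A discontinuous truncation replaces the higher moments.** Outside an $H$-ball we switch off the noise and use a dissipative drift. This reduces (H4) to the case $\beta=0$. Local monotonicity survives when one argument lies in a smaller ball, and that is all we need.
2. **An explicit recursion replaces the finite-dimensional theorem.** We freeze the argument of the coefficients until the approximation has moved by $1/n$. This requires no continuity, so it tolerates the truncation. The discretisation error is bounded by construction.

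As a result, uniqueness, the a priori bound and the identification of the limit all come from one quadratic inequality. The construction starts at any stopping time from any initial value. The large jumps therefore need neither the strong Markov property of the noise nor measurable dependence on initial data.

Several ingredients are classical. We keep Minty's argument, the exponential weight of [S, MS, LR], and interlacing [IW]. Euler schemes were used under monotonicity in [Kr, GM], and stopping-time partitions go back to [Bi, Ka]. Section 4 adapts an argument of [GHV] to jumps, and Section 5 is modelled on the Gaussian example of [BV]. Beyond standard stochastic calculus and functional analysis, the only result we quote is Itô's formula for the square of the norm, which [BLZ] also uses.

## 2. The energy inequality

**Itô's formula** ([GK2]; [GS, Theorem 2.1]). *Let $S\le\tau\le T$ be stopping times and let $\xi:\Omega\to H$ be $\mathcal F_S$-measurable. Let $u,a,b$ be predictable, with $\int_S^\tau(\|u\|^\alpha+\|a\|_*^{\alpha'}+\|b\|_2^2)\,dt<\infty$ a.s. Suppose that*
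$$
X_t=\xi+\int_S^ta\,ds+\int_S^tb\,dM \tag{3}
$$
*equals $u_t$ for $dt\otimes\mathbb P$-almost every point of $(S,\tau]$. Then $X$ is a.s. càdlàg in $H$ on $[S,\tau]$, and there*
$$
|X_t|^2=|\xi|^2+\int_S^t\big(2\langle a,u\rangle+\|b_1\|_{\rm HS}^2\big)ds+2\int_S^t\langle X_-,b\,dM\rangle+\int_S^t\!\!\int_{D^c}|b_2|^2dN. \tag{4}
$$

The cited theorem allows a general locally square integrable martingale and a general increasing clock. The form above is its application in the filtration $(\mathcal F_{S+t})$ with the clock $t\wedge(\tau-S)$.

For a predictable $r\ge0$ with $\int_S^\tau r\,dt<\infty$ a.s., put
$$
w_t=\exp\Big(-\int_S^tr\,ds\Big),\qquad q_r(u,a,b)=2\langle a,u\rangle+\|b\|_2^2-r|u|^2 .
$$

**Lemma.** *In the situation above, suppose that $|\xi|^2$ and $\int_S^\tau w\,q_r(u,a,b)^+dt$ are integrable. Then*
$$
\mathbb E\,w_\tau|X_\tau|^2\le\mathbb E|\xi|^2+\mathbb E\int_S^\tau w\,q_r(u,a,b)\,dt .
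$$
*Equality holds if, in addition, $|X_-|$ is bounded by a constant on $(S,\tau]$ and $\mathbb E\int_S^\tau\|b\|_2^2\,dt<\infty$.*

*Proof.* By (4) and the product rule, $w_t|X_t|^2=|\xi|^2+\int_S^twq_r\,ds+m_t$, where
$$
m_t=2\int_S^tw\langle X_-,b\,dM\rangle+\int_S^t\!\!\int_{D^c}w|b_2|^2d\tilde N .
$$
Up to time $\tau$, this local martingale is bounded below by an integrable random variable. Fatou's lemma gives $\mathbb Em_\tau\le0$. Under the additional assumptions, both integrals stopped at $\tau$ are martingales. ∎

## 3. Existence and uniqueness

Put $G=1+F$. By (H2), (H4) and (H5), for each ball of $H$ there is $L\ge1$ such that, for $v,v_1,v_2\in V$ in that ball,
$$
2\langle A(v_1)-A(v_2),v_1-v_2\rangle+\|\sigma(v_1)-\sigma(v_2)\|_2^2\le L(G+\|v_2\|^\alpha)|v_1-v_2|^2, \tag{5}
$$
$$
\|A(v)\|_*^{\alpha'}+\|\sigma(v)\|_2^2\le L(G+\|v\|^\alpha). \tag{6}
$$
This section uses only (H1), $(C_2)$, (5), (6) and $\mathbb E\int_0^TG\,dt<\infty$. In particular, $L$ may grow arbitrarily with the radius.

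In Steps 1–6 we take $g=0$ and start the equation at a stopping time $S\le T$ from an $\mathcal F_S$-measurable value $\xi$.

### Step 1. Uniqueness

Let $X$ and $Y$ be solutions on $[S,\tau]$ starting from $\xi$. For $t\le T$ and $R>0$ put
$$
\tau'=(t\vee S)\wedge\tau\wedge\inf\{s\ge S:|X_s|\vee|Y_s|>R\}.
$$
Apply the Lemma to $X-Y$ on $[S,\tau']$ with $r=L(G+\|\bar Y\|^\alpha)$. By (5) we have $q_r\le0$, so $X_{\tau'}=Y_{\tau'}$ a.s. Letting $R\to\infty$ and using right continuity gives $X=Y$ on $[S,\tau]$.

### Step 2. Truncation

Fix $R\ge1$. Let $(v_k^*)$ be dense in the unit sphere of $V^*$. Put $J(v)=\|v\|^{\alpha-1}v_k^*$, where $k$ is the first index with $2\langle v_k^*,v\rangle\ge\|v\|$. The map $J$ is Borel, $\|J(v)\|_*^{\alpha'}=\|v\|^\alpha$, and $2\langle J(v),v\rangle\ge\|v\|^\alpha$. Define
$$
(\hat A(v),\hat\sigma(v))=\begin{cases}(A(v),\sigma(v)),&|v|\le R+2,\\ (-J(v),0),&|v|>R+2.\end{cases}
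$$
These coefficients satisfy $(C_2)$ with the same $\kappa$ and $K$. For a suitable $L=L(R)$, they satisfy (6) **for all** $v\in V$.

After enlarging $L$, they also satisfy (5) **for all** $v_1\in V$, provided $|v_2|\le R+1$. Only the case $|v_1|>R+2$ needs checking. There $|v_1-v_2|\ge1$, and the left side of (5) is at most
$$
-\|v_1\|^\alpha+2\|v_1\|^{\alpha-1}\|v_2\|+2\|A(v_2)\|_*\big(\|v_1\|+\|v_2\|\big)+\|\sigma(v_2)\|_2^2 .
$$
By Young's inequality and (6), this is at most a constant times $G+\|v_2\|^\alpha$.

In Steps 3–5 we fix this $L$ and assume that $\xi$ is bounded.

### Step 3. The scheme

Choose an orthonormal basis $(e_j)$ of $H$ whose span is a dense subspace of $V$. Put $P_na=\sum_{j\le n}\langle a,e_j\rangle e_j$ for $a\in V^*$. Fix $n\ge4L/\kappa$.

Start with $t_0=S$ and $X^n_S=P_n\xi$. Given $t_k$ and $X^n_{t_k}$, let
$$
X^n_t=X^n_{t_k}+\int_{t_k}^tP_n\hat A(s,X^n_{t_k})\,ds+\int_{t_k}^tP_n\hat\sigma(s,X^n_{t_k})\,dM_s
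$$
up to and including the stopping time
$$
t_{k+1}=T\wedge\inf\{t\ge t_k:\|X^n_t-X^n_{t_k}\|>1/n\}.
$$
On $(t_k,t_{k+1}]$ set $u^n=X^n_{t_k}$, $a^n=\hat A(u^n)$ and $b^n=\hat\sigma(u^n)$. By construction,
$$
\|X^n_--u^n\|\le1/n. \tag{7}
$$

We have $\langle P_na^n,X^n_-\rangle=\langle a^n,X^n_-\rangle$ and $\|P_nb^n\|_2\le\|b^n\|_2$. So for stopping times $\tau\in[S,t_k]$ the Lemma gives
$$
\mathbb E\,w_\tau|X^n_\tau|^2\le\mathbb E|\xi|^2+\mathbb E\int_S^\tau w\,q_r(X^n_-,a^n,b^n)\,dt, \tag{8}
$$
whenever the positive part of the integrand is integrable.

Take $r=2K$. By (6) and (7), $\|a^n\|_*\le L(G+\|u^n\|^\alpha)$ and $|u^n|^2\le2|X^n_-|^2+2$. Hence $(C_2)$ gives
$$
q_{2K}(X^n_-,a^n,b^n)\le K(F+2)-\kappa\|u^n\|^\alpha+\tfrac2n\|a^n\|_*\le3KG-\tfrac\kappa2\|u^n\|^\alpha .
$$
Therefore
$$
\mathbb E|X^n_\tau|^2+\frac\kappa2\,\mathbb E\int_S^\tau\|u^n\|^\alpha dt\le\Lambda:=e^{2KT}\Big(\mathbb E|\xi|^2+3K\,\mathbb E\int_0^TG\,dt\Big). \tag{9}
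$$
The bound $\Lambda$ does not involve $k$, $n$ or $L$.

The scheme reaches $T$ in finitely many steps. Indeed, by (9) and (6), $\|a^n\|_*^{\alpha'}+\|b^n\|_2^2$ is $dt\otimes\mathbb P$-integrable over $\bigcup_k(S,t_k]$. Extending $a^n$ and $b^n$ by zero thus extends $X^n$ to a càdlàg process on $[S,T]$ in the finite-dimensional space $P_nV^*$. So $X^n_{t_k}$ converges a.s. as $k\to\infty$. But $\|X^n_{t_{k+1}}-X^n_{t_k}\|\ge1/n$ whenever $t_{k+1}<T$. Hence a.s. $t_k=T$ for large $k$, and (7)–(9) hold on all of $[S,T]$.

### Step 4. The weak limit

Let $\mathcal E$ be the reflexive Banach space of predictable triples $(u,a,b)$ on $(S,T]$ with
$$
\mathbb E\int_S^T\big(\|u\|^\alpha+\|a\|_*^{\alpha'}+\|b\|_2^2\big)dt<\infty .
$$
By (9) and (6), the sequence $\zeta_n=(u^n,a^n,b^n)$ is bounded in $\mathcal E$. Pass to a subsequence with $\zeta_n\rightharpoonup\zeta=(u,a,b)$, and define $X$ by (3).

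Bounded linear maps preserve weak convergence. So, for each $j$, $\langle X^n,e_j\rangle\to\langle X,e_j\rangle$ weakly in $L^1(dt\otimes\mathbb P)$, and also weakly in $L^1(\mathbb P)$ at each stopping time in $[S,T]$. By (7), $X=u$ a.e. Thus Itô's formula applies and $X$ is càdlàg in $H$. Put
$$
\tau=T\wedge\inf\{t\ge S:|X_t|>R\}.
$$
By (9) and the convergence of the coordinates, $X^n_\tau\rightharpoonup X_\tau$ in $L^2(\Omega;H)$. In particular,
$$
R^2\,\mathbb P(\tau<T)\le\mathbb E|X_\tau|^2\le\Lambda. \tag{10}
$$

### Step 5. The limit solves the original equation on $[S,\tau]$

Now take $r=L\big(G+(1+\|u\|)^\alpha\big)$ and the corresponding weight $w$. The measure $d\mu=1_{(S,\tau]}\,wr\,dt\,d\mathbb P$ has mass at most $1$. Let $\mathcal E_\mu$ consist of the triples in $\mathcal E$ whose first component lies in $L^2(\mu;H)$. With the sum of the two norms it is reflexive, and
$$
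Q(\eta)=\mathbb E\int_S^\tau w\,q_r(\eta)\,dt
$$
is a continuous quadratic form on it.

Moving the term containing $r$ in (8) to the left shows that $X^n_-$ is bounded in $L^2(\mu;H)$. By (7), $\zeta_n$ is then bounded in $\mathcal E_\mu$, so $\zeta_n\rightharpoonup\zeta$ in $\mathcal E_\mu$ as well. Also by (7), $Q(X^n_-,a^n,b^n)-Q(\zeta_n)\to0$. The equality case of the Lemma, weak lower semicontinuity and (8) give
$$
Q(\zeta)=\mathbb E\,w_\tau|X_\tau|^2-\mathbb E|\xi|^2\le\liminf_n\mathbb E\,w_\tau|X^n_\tau|^2-\mathbb E|\xi|^2\le\liminf_nQ(\zeta_n).
$$
For fixed $\eta\in\mathcal E_\mu$, the function $Q(\cdot-\eta)-Q(\cdot)$ is continuous and affine. Hence
$$
Q(\zeta-\eta)\le\liminf_nQ(\zeta_n-\eta). \tag{11}
$$

Let $\psi$ be predictable with $\|\psi\|\le1$, and let $\varepsilon\in[0,1]$. Put $\phi=u-\varepsilon\psi$ and $\eta=(\phi,\hat A(\phi),\hat\sigma(\phi))$. Almost everywhere on $(S,\tau]$ we have $|\phi|\le R+1$ and $L(G+\|\phi\|^\alpha)\le r$. So $\eta\in\mathcal E_\mu$, and Step 2 gives $Q(\zeta_n-\eta)\le0$. By (11),
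$$
\mathbb E\int_S^\tau w\Big(2\varepsilon\langle a-A(u-\varepsilon\psi),\psi\rangle+\|b-\sigma(u-\varepsilon\psi)\|_2^2-\varepsilon^2r|\psi|^2\Big)dt\le0 .
$$

The choice $\varepsilon=0$ gives $b=\sigma(u)$ a.e. on $(S,\tau]$. For $\varepsilon>0$, drop the middle term, divide by $\varepsilon$ and let $\varepsilon\to0$. Since $\|A(u-\varepsilon\psi)\|_*\le r$ and $r$ is integrable, (H1) and dominated convergence give
$$
\mathbb E\int_S^\tau w\,\langle a-A(u),\psi\rangle\,dt\le0 .
$$
Taking $\psi=\operatorname{sign}\langle a-A(u),e_j\rangle\,e_j/\|e_j\|$ for each $j$ yields $a=A(u)$ a.e. on $(S,\tau]$. Thus $X$ is a solution on $[S,\tau]$.

### Step 6. Removing the radius

Let $\xi$ be arbitrary. For $R\in\mathbb N$, apply Steps 2–5 to $\xi1_{\{|\xi|^2\le R\}}$ and call the result $(X^R,\tau_R)$. On the $\mathcal F_S$-measurable event $\{|\xi|^2>R\}$, reset $\tau_R=S$ and $X^R_S=\xi$. Then $X^R$ is a solution on $[S,\tau_R]$ starting from $\xi$. By (9) and (10),
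$$
\mathbb P(\tau_R<T)\le\mathbb P(|\xi|^2>R)+\frac{e^{2KT}}{R^2}\Big(R+3K\,\mathbb E\int_0^TG\,dt\Big)\longrightarrow0 .
$$
So a.s. $\tau_R=T$ for some $R$. By Step 1 the processes $X^R$ agree on their common intervals. Together they define a solution on $[S,T]$.

### Step 7. Large jumps

Let $T_1<T_2<\cdots$ be the times at which the point process visits $D$, with marks $z_1,z_2,\dots$. Put $S_0=0$ and $S_k=T_k\wedge T$. Since $\nu(D)<\infty$, a.s. $S_k=T$ for large $k$.

Changing a process at the right endpoint of an interval does not change its left limits on that interval. Hence $X$ solves (1) on $[S_k,S_{k+1}]$ if and only if
$$
X_t=Y_t+1_{\{t=T_{k+1}\}}\,g(t,\bar Y_t,z_{k+1}),\qquad S_k<t\le S_{k+1},
$$
where $Y$ solves the equation with $g=0$ on this interval, starting from $X_{S_k}$. By Steps 1 and 6 there is exactly one such $Y$. Induction on $k$ proves (a). ∎

## 4. The moment estimate

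Assume $(C_p)$, $g=0$ and $x\in L^p(\Omega;H)$. For $\delta>0$ put $y(v)=(\delta+|v|^2)^{1/2}$ and
$$
\mathcal R(v,h)=y(v+h)^p-y(v)^p-p\,y(v)^\beta\langle v,h\rangle .
$$
The function $y$ is $1$-Lipschitz, and the Hessian of $y^p$ lies between $0$ and $p(p-1)y^\beta$. By Taylor's formula, for every $\varepsilon>0$,
$$
0\le\mathcal R(v,h)\le\tfrac p2(p-1)\big(y(v)+|h|\big)^\beta|h|^2\le\tfrac p2(p-1+\varepsilon)\,y(v)^\beta|h|^2+c_\varepsilon|h|^p. \tag{12}
$$
Fix $\varepsilon$ with $\varepsilon\gamma\le\kappa/2$. Write $y_t=y(X_t)$, and evaluate all coefficients at $\bar X$.

Apply the real-valued Itô formula to (4) and the function $s\mapsto(\delta+s)^{p/2}$. Since $\|B^*X\|_U\le y\|B\|_{\rm HS}$, we get
$$
y_t^p\le y_0^p+\int_0^t\ell\,ds+m_t+I_t, \tag{13}
$$
where
$$
\ell=\tfrac p2y^\beta\big(2\langle A,\bar X\rangle+(p-1)\|B\|_{\rm HS}^2\big),\quad
m_t=p\int_0^ty_-^\beta\langle X_-,\sigma\,dM\rangle,\quad
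I_t=\int_0^t\!\!\int_{D^c}\mathcal R(X_-,f)\,dN .
$$
The process $I$ is increasing, and its compensator has density $\iota=\int_{D^c}\mathcal R(X_-,f)\,d\nu\ge0$. Put $\Psi=F^{p/2}+y^p$ and $\Theta=y^\beta\|\bar X\|^\alpha$, and note that $y^\beta F\le\Psi$. From (12), $(C_p)$, (H5) and (H6) we obtain, a.e.,
$$
\ell+\iota\le c\Psi-\tfrac{p\kappa}4\Theta,\qquad \iota+y^\beta\|\sigma\|_2^2\le c(\Psi+\Theta). \tag{14}
$$

Let $\tau_k=T\wedge\inf\{t:|X_t|+\int_0^t\|\bar X\|^\alpha ds>k\}$. Stopped at $\tau_k$, all terms of (13) are integrable and $m$ is a square integrable martingale. The constants $c$ below do not depend on $k$ or $\delta$. Taking expectations gives
$$
\mathbb E\,y_{t\wedge\tau_k}^p+\frac{p\kappa}4\,\mathbb E\int_0^{t\wedge\tau_k}\Theta\,ds\le\mathbb E\,y_0^p+c\,\mathbb E\int_0^{t\wedge\tau_k}\Psi\,ds .
$$
By Gronwall's lemma,
$$
\mathbb E\int_0^{\tau_k}(\Psi+\Theta)\,ds\le c\,\Gamma,\qquad\Gamma:=\mathbb E\,y_0^p+\mathbb E\int_0^TF^{p/2}ds. \tag{15}
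$$

By (13), $Y=\sup_{t\le\tau_k}y_t^p$ is integrable. The predictable bracket of $m$ satisfies $\langle m\rangle_{\tau_k}\le p^2Y\int_0^{\tau_k}y^\beta\|\sigma\|_2^2\,ds$. Take the supremum in (13), and use (14), (15) and the standard inequality $\mathbb E\sup|m|\le3\,\mathbb E\langle m\rangle^{1/2}$ for square integrable martingales starting at zero [L]. This gives
$$
\mathbb EY\le c\,\Gamma+3p\,\mathbb E\Big(Y\int_0^{\tau_k}y^\beta\|\sigma\|_2^2\,ds\Big)^{1/2}\le c'\,\Gamma+\tfrac12\mathbb EY .
$$
So $\mathbb EY\le2c'\Gamma$. Letting $k\to\infty$ and then $\delta\to0$, here and in (15), proves (b). ∎

## 5. Sharpness

This section is not needed for (a) or (b). Fix $\beta>0$. It suffices to treat $\theta=2$ and $\gamma$ equal to each threshold. Other values of $\theta$ follow by multiplying $A$ and $\nu$ by $\theta/2$, and increasing $\gamma$ preserves the hypotheses.

Let $H=\ell^2(\mathbb C)$, regarded as a real Hilbert space, with unit vectors $e_1,e_2,\dots$. Let $V$ have the norm $\|v\|^2=\sum_k2^k|v_k|^2$. Take $Z=\{1,2,\dots\}$, $D=\emptyset$, $B=0$ and $g=0$. For $\gamma\in(0,2]$ and complex numbers $c_k$ with $|c_k|=2^{-k/\beta}$, put
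$$
(Av)_k=-2^kv_k,\qquad f(v,k)=c_kv_ke_k,\qquad\nu_k=\nu(\{k\})=\gamma2^k|c_k|^{-2},\qquad x_k=1/k .
$$
Then
$$
\langle Av,v\rangle=-\|v\|^2,\qquad\|Av\|_*=\|v\|,\qquad\int|f|^2d\nu=\gamma\|v\|^2,\qquad\int|f|^pd\nu=\gamma\sum_k|v_k|^p\le\gamma|v|^p .
$$
Since $A$ and $f$ are linear, (H1)–(H6) hold with $\alpha=\theta=C=2$, $\rho=0$ and $F=1$.

Let $N_k(t)=N((0,t]\times\{k\})$. Each coordinate of a solution satisfies a scalar linear equation, so
$$
X_t^k=k^{-1}(1+c_k)^{N_k(t)}\exp\big(-(2^k+c_k\nu_k)t\big).
$$

**No solution for $\gamma=\theta=2$.** Choose the argument of $c_k$ so that $|1+c_k|=1$. Then $\operatorname{Re}c_k=-|c_k|^2/2$, so $\nu_k\operatorname{Re}c_k=-2^k$. Hence $|X^k_t|=1/k$ for all $t$ and $k$. Thus $X_t$ never belongs to $V$, and no solution exists.

**Failure of the estimate for $\gamma=\theta/(\beta+1)=2/(p-1)$.** Take $c_k>0$. A solution exists by (a). Since $(1+c)^p-1-pc\ge\frac12p(p-1)c^2$ for $c\ge0$,
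$$
\mathbb E|X_t^k|^p=k^{-p}\exp\Big(t\big[\nu_k\big((1+c_k)^p-1-pc_k\big)-p2^k\big]\Big)\ge k^{-p}.
$$
Therefore
$$
\mathbb E\int_0^T|X_t|^\beta\|X_t\|^2dt\ge\sum_k2^k\int_0^T\mathbb E|X^k_t|^pdt\ge T\sum_k2^kk^{-p}=\infty .
$$
This proves (c). ∎

## References

[BGV] S. Bechtel, F. Germ, M. Veraar, *An extended variational setting for critical SPDEs with Lévy noise*, arXiv:2412.17420.

[Bi] K. Bichteler, *Stochastic integration and $L^p$-theory of semimartingales*, Ann. Probab. 9 (1981), 49–89.

[BLZ] Z. Brzeźniak, W. Liu, J. Zhu, *Strong solutions for SPDE with locally monotone coefficients driven by Lévy noise*, Nonlinear Anal. Real World Appl. 17 (2014), 283–310. Statements and numbering refer to arXiv:1108.0343.

[BV] Z. Brzeźniak, M. Veraar, *Is the stochastic parabolicity condition dependent on $p$ and $q$?*, Electron. J. Probab. 17 (2012).

[G] I. Gyöngy, *On stochastic equations with respect to semimartingales III*, Stochastics 7 (1982), 231–254.

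[GHV] M. V. Gnann, J. Hoogendijk, M. C. Veraar, *Higher order moments for SPDE with monotone nonlinearities*, arXiv:2203.15307.

[GK1] I. Gyöngy, N. V. Krylov, *On stochastic equations with respect to semimartingales I*, Stochastics 4 (1980), 1–21.

[GK2] I. Gyöngy, N. V. Krylov, *On stochastic equations with respect to semimartingales II. Itô formula in Banach spaces*, Stochastics 6 (1982), 153–173.

[GM] I. Gyöngy, A. Millet, *On discretization schemes for stochastic evolution equations*, Potential Anal. 23 (2005), 99–134.

[GS] I. Gyöngy, D. Šiška, *Itô formula for processes taking values in intersection of finitely many Banach spaces*, Stoch. Partial Differ. Equ. Anal. Comput. 5 (2017), 428–455.

[IW] N. Ikeda, S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, North-Holland, 1981.

[Ka] R. L. Karandikar, *On pathwise stochastic integration*, Stochastic Process. Appl. 57 (1995), 11–18.

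[KM] A. Kumar, M. T. Mohan, *Well-posedness of a class of stochastic partial differential equations with fully monotone coefficients perturbed by Lévy noise*, arXiv:2209.06657.

[Kr] N. V. Krylov, *A simple proof of the existence of a solution of Itô's equation with monotone coefficients*, Theory Probab. Appl. 35 (1990), 583–587.

[KR] N. V. Krylov, B. L. Rozovskii, *Stochastic evolution equations*, J. Soviet Math. 16 (1981), 1233–1277.

[L] E. Lenglart, *Relation de domination entre deux processus*, Ann. Inst. H. Poincaré B 13 (1977), 171–179.

[LR] W. Liu, M. Röckner, *SPDE in Hilbert space with locally monotone coefficients*, J. Funct. Anal. 259 (2010), 2902–2922.

[MS] J.-L. Menaldi, S. S. Sritharan, *Stochastic 2-D Navier–Stokes equation*, Appl. Math. Optim. 46 (2002), 31–53.

[N] Neelima, *On well-posedness of stochastic anisotropic $p$-Laplace equation driven by Lévy noise*, arXiv:1811.07855.

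[NS] Neelima, D. Šiška, *Coercivity condition for higher moment a priori estimates for nonlinear SPDEs and existence of a solution under local monotonicity*, arXiv:1610.05700.

[P] É. Pardoux, *Équations aux dérivées partielles stochastiques non linéaires monotones*, thesis, Université Paris-Sud, 1975.

[RSZ] M. Röckner, S. Shang, T. Zhang, *Well-posedness of stochastic partial differential equations with fully local monotone coefficients*, arXiv:2206.01107.

[S] B. Schmalfuss, *Qualitative properties for the stochastic Navier–Stokes equation*, Nonlinear Anal. 28 (1997), 1545–1563.
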